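# The tropical analytic centers of an affine oriented matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varchenko's theorem places exactly one critical point of a likelihood function in each bounded region of a real hyperplane arrangement. We prove its tropical form for all oriented matroids, realizable or not: for every generic weight vector, each bounded tope carries exactly one tropical critical point, and each tropical critical point belongs to exactly one bounded tope. The resulting bijections extend the bounded case of the active bijection of Gioan and Las Vergnas from linear orders to generic weights. We use them to construct a tropical central path for oriented matroid programs whose feasible region is a bounded tope.

## 1. Introduction

Let $\ell_1,\dots,\ell_n$ define an essential arrangement of affine hyperplanes in $\mathbb R^r$, and let $u_1,\dots,u_n>0$. Varchenko [12] showed that $\sum u_i\log|\ell_i|$ has exactly one critical point in each bounded region, and no others. This point is the *analytic center* of the region, where the central path of linear programming begins.

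Linear programming and the simplex method extend to oriented matroids [7]. The usual construction of the analytic center does not, because it relies on concavity, and a non-realizable oriented matroid has no function to maximize. However, the equations of the center still have a tropical meaning, and we can ask whether they have a unique solution.

Throughout, $M$ is an oriented matroid of rank $r+1$ on $E=\{0,1,\dots,n\}$ without loops or coloops, and $N=(M/0)^\perp$. A tope $T$ of $M$ is *bounded* if every nonzero covector $X\le T$ has $X_0=+$. Its restriction $T^*$ to $[n]$ is then a tope of $N$. The *positive Bergman fan* of a tope is
$$
\Sigma_T=\Big\{x\in\mathbb R^E:\ \min_{C_i=T_i}x_i=\min_{C_i=-T_i}x_i\ \text{ for every signed circuit } C\Big\}.
$$
We call $w\in\mathbb R^n$ *generic* if its $2^n$ subset sums are distinct.

**Problem 1.1.** Let $T$ be a bounded tope of $M$.

1. *(Combinatorial version)* For generic $w$, is there exactly one pair $(x,y)$ with
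$$
(0,x)\in\Sigma_T,\qquad y\in\Sigma_{T^*},\qquad x+y=w\ ?\tag{1}
$$
2. *(Geometric version)* Add each maximal cone of $\Sigma_T\cap\{x_0=0\}$ to each maximal cone of $\Sigma_{T^*}$. Do the full-dimensional sums cover $\mathbb R^n$ with disjoint interiors?

If we forget the signs in (1), and only require that the minimum on each circuit occur at least twice, we obtain the *tropical critical points* of $(M,0)$.

**Theorem 1.2.** *Both versions of Problem 1.1 have a positive answer. For every generic $w$, sending $T$ to the solution of (1) is a bijection from the bounded topes of $M$ to the tropical critical points of $(M,0)$.*

We call this solution the *tropical analytic center* of $T$.

Several parts of this picture were known.

- The number of bounded topes is the beta invariant $\beta(M)$, by Zaslavsky [13] and Las Vergnas [11].
- The number of tropical critical points is also $\beta(M)$. Agostini, Brysiewicz, Fevola, Kühne, Sturmfels and Telen [1] proved this for real arrangements, and Ardila, Eur and Penaguiao [4] proved it for all matroids. These counts do not say how the points are distributed among the topes. For a real arrangement, one can find the distribution by tropicalizing Varchenko's theorem.
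- For a linear order on $E$, Gioan and Las Vergnas [9] assigned a unique *fully optimal basis* to each bounded tope of any oriented matroid. This turns out to be the case of Theorem 1.2 in which $w_1\ll\dots\ll w_n$.

What is new here is the statement for all oriented matroids and all generic weights. We do not know an earlier printed formulation of Problem 1.1.

In Section 3 we prove Theorem 1.2. The main step shows that all solutions of (1) contribute with the same sign to the degree of a map. Their number is therefore independent of $w$, separately for each tope, and we can compute it at a rapidly increasing $w$. In Section 4 we join the center to an optimal solution of an oriented matroid program by a piecewise linear path. Tropical central paths of programs realized over Puiseux series were studied by Allamigeon, Benchimol, Gaubert and Joswig [2].

## 2. Notation and preliminaries

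### 2.1. Oriented matroids

We use the following standard facts from [6].

* **Elimination.** If covectors $X',X''$ have opposite nonzero signs at $b$, there is a covector $X$ with $X_b=0$ that agrees with $X'\circ X''$ wherever $X'$ and $X''$ do not have opposite nonzero signs. The same holds for vectors.
* **Orthogonality.** For a covector $X$ and a vector $Y$, the products $X_iY_i$ either all vanish or take both signs.
* **Farkas' lemma.** A sign vector with full support is a vector if and only if no nonzero covector conforms to it.

Applying Farkas' lemma to $M/0$, we see that a tope $T$ with $T_0=+$ is bounded if and only if $T^*$ is a tope of $N$.

Fix a chirotope $\chi$ of $M$. The oriented matroid $N$ is loopless of rank $n-r$, and we give it the chirotope
$$
\chi_N(c_1,\dots,c_{n-r})=\operatorname{sgn}(b_1,\dots,b_r,c_1,\dots,c_{n-r})\;\chi(b_1,\dots,b_r,0),\tag{2}
$$
where $(b_1,\dots,b_r,c_1,\dots,c_{n-r})$ is a permutation of $[n]$.

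**Theorem 2.1** ([11, 13]). *The number of bounded topes of $M$ is $\beta(M)$.*

### 2.2. The flags of a tope

A *flag* is a complete chain of flats $\mathcal F=\{\emptyset=F_0\subsetneq\dots\subsetneq F_{r+1}=E\}$. Its *blocks* are the sets $\pi_i=F_i-F_{i-1}$. A *transversal* is a sequence $(b_1,\dots,b_{r+1})$ with $b_i\in\pi_i$. Every transversal is a basis. Write $e_F$ for the indicator vector of $F$, and put
$$
\sigma_{\mathcal F}=\operatorname{cone}(e_{F_1},\dots,e_{F_r})+\mathbb R\mathbf 1 .
$$

A *flat of $T$* is the zero set of a covector $X\le T$, and a *flag of $T$* is a flag made of such flats. The face lattice of a tope has the *diamond property* [6, Section 4.1]: for each flag of $T$ and each $1\le i\le r$, exactly one other flag of $T$ differs from it only in $F_i$.

**Theorem 2.2** (Ardila, Klivans and Williams [5]). *The fan $\Sigma_T$ is the union of the cones $\sigma_{\mathcal F}$ over the flags $\mathcal F$ of $T$.*

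The unsigned Bergman fan is the union of these cones over all flags; see also [5].

**Lemma 2.3.** *For each flag $\mathcal F$ there is a sign vector $s\in\{\pm\}^E$ with the following properties.*

1. *We have $\chi(b_1,\dots,b_{r+1})=s_{b_1}\cdots s_{b_{r+1}}$ for every transversal.*
2. *A sign vector $T\in\{\pm\}^E$ is a tope having $\mathcal F$ as a flag if and only if its restriction to each block is $s$ or $-s$.*

*Proof.* The minor $(M|F_i)/F_{i-1}$ is loopless of rank one. Let $s|_{\pi_i}$ be one of its two topes. Every covector of $M$ that vanishes on $F_{i-1}$ restricts to $0$ or $\pm s$ on $\pi_i$.

Given a transversal, consider the covector
$$
D_i(e)=\chi(b_1,\dots,b_{i-1},e,b_{i+1},\dots,b_{r+1}).
$$
It vanishes on $F_{i-1}$ and equals $\pm s$ on $\pi_i$. Hence $\chi(b)\,s_{b_1}\cdots s_{b_{r+1}}$ is unchanged when one entry of the transversal changes. It is therefore constant, and after negating $s$ on one block if necessary, we obtain 1.

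If $\mathcal F$ is a flag of $T$, the covector $X\le T$ with zero set $F_{i-1}$ shows that $T=\pm s$ on $\pi_i$. Conversely, suppose that $T=\pm s$ on each block. Change the sign of each $D_i$ if necessary so that it agrees with $T$ on $\pi_i$. Then $D_{r+1}\circ\dots\circ D_i$ vanishes on $F_{i-1}$ and agrees with $T$ elsewhere. This proves 2. ∎

For a flag $\mathcal F$ of $T$, define its *orientation*
$$
o(\mathcal F)=\chi(b_1,\dots,b_{r+1})\,T_{b_1}\cdots T_{b_{r+1}} .
$$
By Lemma 2.3, this does not depend on the transversal.

**Lemma 2.4.** *Two flags of $T$ that differ in exactly one flat have opposite orientations.*

*Proof.* Suppose they differ in $F_i\ne F_i'$. Choose $a\in F_i-F_{i-1}$ and $a'\in F'_i-F_{i-1}$. Since $F_i\cap F_i'=F_{i-1}$, the first flag has a transversal with $a,a'$ in positions $i,i+1$. Exchanging these entries gives a transversal of the second flag, and $\chi$ is alternating. ∎

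The same definitions and lemmas apply to $N$. We write its flags as $\mathcal G=\{G_j\}$, with blocks $\tau_1,\dots,\tau_{n-r}$.

### 2.3. Intersection graphs and tropical critical points

Let $\mathcal F$ and $\mathcal G$ be flags of $M$ and $N$. Their *intersection graph* [3, 4] is the bipartite graph whose vertices are the blocks of $\mathcal F$ and the blocks of $\mathcal G$. Each $i\in[n]$ gives an edge joining the two blocks that contain $i$. The graph has $n+1$ vertices and $n$ edges. Its *root* is the block containing $0$.

Suppose that $(0,x)\in\sigma_{\mathcal F}$, $y\in\sigma_{\mathcal G}$, and $x+y=w$. Then $x$ and $y$ assign a value to each vertex. The root has value $0$, and the values at the ends of edge $i$ add up to $w_i$.

**Lemma 2.5.** *If $w$ is generic, then the intersection graph is a tree, distinct vertices on the same side have distinct values, and no coordinate of $y$ is zero. In particular, $(x,y)$ and $(\mathcal F,\mathcal G)$ determine each other.*

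*Proof.* Along a cycle, the alternating sum of the $w_i$ would vanish. So there is no cycle, and the graph is a tree. The alternating sum would also vanish along a path joining two vertices of equal value on the same side, or joining the root to a vertex of value zero. This proves the first sentence. The flags are now recovered by sorting the values, and the values are recovered by moving away from the root. ∎

For a basis $B=\{b_1>b_2>\cdots\}$, let $\mathcal F(B)$ be the flag of closures of the sets $\{b_1,\dots,b_i\}$. The basis is *nbc* if no element outside $B$ is the smallest element of its fundamental circuit. The vector $w$ is *rapidly increasing* if $w_{i+1}>3w_i>0$ for all $i$.

**Theorem 2.6** ([4, Section 3]). *Let $w$ be rapidly increasing and lie outside a suitable finite union of hyperplanes. Then there are $\beta(M)$ tropical critical points. Each has flags $\mathcal F(B)$ in $M$ and $\mathcal F(E-B)$ in $N$, where $B\ni0$ is an nbc basis of $M$ and $E-B$ is an nbc basis of $N$.*

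## 3. Proof of the main theorem via a mapping degree

For generic $w$, let $\nu_T(w)$ be the number of solutions of (1). We first assign a tope to every tropical critical point.

**Lemma 3.1.** *For generic $w$, each tropical critical point solves (1) for exactly one bounded tope.*

*Proof.* Let $\mathcal F,\mathcal G$ be its flags, and let $s,t$ be their sign vectors from Lemma 2.3. We must count the sign vectors $T$ with $T_0=+$ for which $\mathcal F$ is a flag of $T$ and $\mathcal G$ is a flag of $T^*$. Such a tope is automatically bounded, since $T^*$ is a tope of $N$.

By Lemma 2.3, choosing $T$ amounts to choosing a sign $\varepsilon_v$ at each vertex of the intersection graph such that
$$
\varepsilon_{\mathrm{root}}\,s_0=+,\qquad \varepsilon_\pi s_i=\varepsilon_\tau t_i\quad\text{whenever edge $i$ joins $\pi$ and $\tau$}.
$$
The graph is a tree, so there is exactly one choice. ∎

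Now fix a bounded tope $T$. In every flag of $T$ the root is the last block $\pi_{r+1}$. Hence $\sigma_{\mathcal F}\cap\{x_0=0\}$ is the cone in $\mathbb R^n$ generated by $e_{F_1},\dots,e_{F_r}$. For flags $\mathcal F$ of $T$ and $\mathcal G$ of $T^*$, put
$$
d(\mathcal F,\mathcal G)=\det(e_{F_1},\dots,e_{F_r},e_{G_1},\dots,e_{G_{n-r}}).
$$
The next lemma takes the place of concavity.

**Lemma 3.2.** *If the intersection graph is a tree, then $o(\mathcal F)\,o(\mathcal G)\,d(\mathcal F,\mathcal G)=T_1\cdots T_n$.*

*Proof.* Subtracting consecutive columns gives
$$
d(\mathcal F,\mathcal G)=\det(e_{\pi_1},\dots,e_{\pi_r},e_{\tau_1},\dots,e_{\tau_{n-r}}).
$$
A nonzero term of this determinant matches each non-root vertex with an incident edge. Removing leaves one at a time shows that there is exactly one such matching, in which each vertex receives its edge toward the root. Call these edges $b_i\in\pi_i$ and $c_j\in\tau_j$. Then $d(\mathcal F,\mathcal G)=\operatorname{sgn}(b,c)$.

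Compute the orientations using the transversals $(b_1,\dots,b_r,0)$ and $(c_1,\dots,c_{n-r})$. By (2),
$$
o(\mathcal F)\,o(\mathcal G)=\chi(b,0)\,\chi_N(c)\,T_0T_1\cdots T_n=\operatorname{sgn}(b,c)\,T_1\cdots T_n .\qquad∎
$$

**Lemma 3.3.** *Let $F\ne\emptyset,E$ be a flat of $T$. No vector of $M$ agrees with $T$ on $F$ and vanishes on $[n]-F$. Consequently, if $(0,x)\in\Sigma_T$ and $-x\in\Sigma_{T^*}$, then $x=0$.*

*Proof.* Let $X\le T$ have zero set $F$. Since $T$ is bounded, $X_0=+$. If $Y$ were such a vector, orthogonality with $T$ would force $Y_0=-$. Then $X_0Y_0$ would be the only nonzero product $X_iY_i$, which is impossible.

For the second statement, note that $x\ge0$. If $x\neq0$, the set $F$ where $x$ is largest is a nonempty proper flat of $T$. It is also the set where $-x$ is smallest, so $[n]-F$ is a flat of $T^*$. The covectors of $N$ are the restrictions to $[n]$ of the vectors of $M$, so this contradicts the first statement. ∎

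**Proposition 3.4.** *The number $\nu_T(w)$ is the same for all generic $w$.*

*Proof.* Let $K$ be the $(n-1)$-dimensional simplicial complex with facets
$$
[F_1,\dots,F_r,\;G_1,\dots,G_{n-r-1},\;\varepsilon].
$$
Here $\mathcal F$ is a flag of $T$, $\mathcal G$ is a flag of $T^*$, and $\varepsilon=\pm1$. The three kinds of vertices are regarded as distinct. Give this facet the coefficient $\varepsilon\,o(\mathcal F)\,o(\mathcal G)$, and call the resulting chain $Z$.

Every face of codimension one lies in exactly two facets. This is clear if the omitted vertex is $\varepsilon$, and it is the diamond property otherwise. The two coefficients are opposite, by construction or by Lemma 2.4. Thus $Z$ is a reduced cycle.

Define $\varphi:|K|\to\mathbb R^n$, linearly on simplices, by
$$
F\mapsto e_F,\qquad G\mapsto e_G,\qquad \varepsilon\mapsto\varepsilon\mathbf 1 .
$$
This map avoids the origin. Indeed, in a vanishing convex combination, Lemma 3.3 forces the coefficients of the $e_{F_i}$ to be zero, and the remaining vectors are linearly independent.

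It follows that $\varphi_*Z$ defines an integer in $\widetilde H_{n-1}(\mathbb R^n-\{0\})=\mathbb Z$. We compute this degree by intersecting with the ray through $w$. By Lemma 2.5, the ray meets only the images of facets whose intersection graph is a tree, and it meets them in their interiors. These facets are in bijection with the solutions of (1), with $\varepsilon$ the sign of $\min_i y_i$. Since $e_{G_{n-r}}=\mathbf 1$, each one contributes
$$
\varepsilon\,o(\mathcal F)\,o(\mathcal G)\cdot\varepsilon\,d(\mathcal F,\mathcal G)=T_1\cdots T_n
$$
by Lemma 3.2. Hence $\nu_T(w)$ is the absolute value of the degree, which does not depend on $w$. ∎

It remains to bound $\nu_T(w)$ for one weight vector. In substance, the next lemma is the uniqueness of the fully optimal basis of Gioan and Las Vergnas [9]. We include a proof in our notation.

**Lemma 3.5.** *For $w$ as in Theorem 2.6, we have $\nu_T(w)\le1$.*

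*Proof.* Reorient so that $T$ is positive, and let $B$ be the basis of a solution of (1). Write $D(B,b)$ for the fundamental cocircuit of $b\in B$, signed to be positive at $b$. Write $C(B,c)$ for the fundamental circuit of $c\notin B$, signed to be positive at $c$.

For $j\notin B$, let $p_B(j)$ be the smallest $b\in B$ with $D(B,b)_j\ne0$. This is the smallest element of $B$ in the fundamental circuit of $j$, so $j$ lies in its block of $\mathcal F(B)$. The cocircuit $D(B,p_B(j))$ vanishes on the preceding flat. By Lemma 2.3 and its proof, it has constant sign on this block. Together with the nbc property, this gives
$$
p_B(j)<j,\qquad D(B,p_B(j))_j=+ .\tag{3}
$$
For $j\in B-0$, let $q_B(j)$ be the smallest $c\notin B$ with $C(B,c)_j\neq0$. The restrictions of the circuits $C(B,c)$ to $[n]$ are the fundamental cocircuits of $E-B$ in $N$. The same argument in $N$ therefore gives
$$
q_B(j)<j,\qquad C(B,q_B(j))_j=+ .\tag{4}
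$$

Suppose there is a second solution, with basis $B'$. By Lemma 2.5, $B'\neq B$. Label the elements of the symmetric difference $B\,\triangle\,B'$ by
$$
L(j)=\begin{cases}(p_{B'}(j),\,q_B(j))& j\in B-B',\\ (p_B(j),\,q_{B'}(j))& j\in B'-B.\end{cases}
$$
Let $k=\min(B\,\triangle\,B')$. By (3) and (4), both entries of $L(k)$ are less than $k$. Choose a label $(b,c)\le L(k)$ that is minimal in the coordinatewise order. Since $b,c<k$, we have $b\in B\cap B'$ and $c\notin B\cup B'$.

Eliminate $b$ between $D(B',b)$ and $-D(B,b)$ to obtain a covector $X$. Eliminate $c$ between $C(B,c)$ and $-C(B',c)$ to obtain a vector $Y$. Then $X$ vanishes on $B\cap B'$, and $Y$ vanishes outside $B\cup B'$. On the remaining elements,
$$
X_jY_j=\begin{cases}D(B',b)_j\;C(B,c)_j& j\in B-B',\\ D(B,b)_j\;C(B',c)_j& j\in B'-B.\end{cases}
$$
If this product is nonzero, then $L(j)\le(b,c)$, so $L(j)=(b,c)$ by minimality. Whenever $L(j)=(b,c)$, the product is positive by (3) and (4). At least one such $j$ exists, and this contradicts orthogonality. ∎

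*Proof of Theorem 1.2.* Choose $w$ as in Theorem 2.6. It is generic because it is rapidly increasing. By Lemma 3.1,
$$
\sum_{T\text{ bounded}}\nu_T(w)=\beta(M).
$$
The sum has $\beta(M)$ terms by Theorem 2.1, and each term is at most $1$ by Lemma 3.5. Therefore every term equals $1$. Proposition 3.4 extends this to all generic $w$, which proves the combinatorial version. Lemma 3.1 then gives the bijection.

By Lemma 2.5, each generic $w$ now lies in exactly one of the sums of cones, and that sum is full-dimensional. There are finitely many such sums, they are closed, and generic vectors are dense. The geometric version follows. ∎

**Example 3.6.** Consider the lines $s,\ t,\ t-s,\ 1-s,\ 1-t$ in the $(s,t)$-plane, numbered $1,\dots,5$, with $0$ the line at infinity. For the triangle $0<s<t<1$, the two fans are given by
$$
x_2=\min(x_1,x_3),\qquad x_4=\min(x_3,x_5),\qquad \min(x_1,x_3,x_5)=0,
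$$
$$
y_1=\min(y_3,y_4),\qquad y_5=\min(y_2,y_3).
$$
For $w=(1,2,4,8,16)$, its center is $x=(0,0,3,3,15)$, $y=(1,2,1,5,1)$. The other bounded region, $0<t<s<1$, has center $x=(0,0,2,7,2)$, $y=(1,2,2,1,14)$. These are the only tropical critical points.

**Remark 3.7.** For $w$ as in Theorem 2.6, the center of $T$ is indexed by a basis whose fundamental cocircuits, composed in increasing order, give $T$. Its fundamental circuits, composed in the same way, give $T^*$ on $[n]$. This is the fully optimal basis of [9].

## 4. The central path via complementary pivoting

Let $P$ be an extension of $M$ of the same rank by an element $f$, the *objective*. We wish to maximize $f$ over a bounded tope $T$ of $M$. An *optimal pair* consists of a covector $X$ and a vector $Y$ of $P$ such that
$$
X_0=Y_f=+,\qquad X_i,Y_i\in\{0,T_i\}\ \text{ and }\ X_iY_i=0\quad\text{for } i\in[n].
$$
This is the usual complementary slackness certificate for the optimality of $X$ [6, Chapter 10].

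Put $\widehat N=(P/0)^\perp$, so that $\widehat N/f=N$. Since $f$ is not a coloop of $P$, it is not a loop of $\widehat N$. Hence $\widehat T=(T^*,+)$ is a tope of $\widehat N$. For generic $w\in\mathbb R^n$, define
$$
\Pi=\{(x,y):\ (0,x)\in\Sigma_T,\ \ y\in\Sigma_{\widehat T},\ \ x_i+y_i=w_i\text{ for }i\in[n]\},\qquad \lambda=-y_f .
$$
On $\Pi$ we have $x_i+(y_i-y_f)=w_i+\lambda$. These equations are the tropical form of the weighted central path equations, with $\lambda$ the valuation of the barrier parameter.

**Theorem 4.1.** *The set $\Pi$ contains a piecewise linear path along which $\lambda$ increases weakly from $-\infty$ to $+\infty$. It has the following properties.*

1. *On its first ray, $(x,y|_{[n]})$ is the tropical analytic center of $T$.*
2. *Its consecutive pieces lie in cones that differ by one flat in one of the two flags.*
3. *The direction of its last ray determines an optimal pair.*
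4. *For all but finitely many values of $\lambda$, the set $\Pi$ has exactly one point with that value, and this point lies on the path.*

*Proof.* We use the path-following argument of Lemke and Howson [10], in the piecewise linear form of Eaves and Scarf [8].

**Step 1: $\Pi$ is a one-dimensional manifold.** The fan $(\Sigma_T\cap\{x_0=0\})\times\Sigma_{\widehat T}$ has pure dimension $n+1$. Each of its cones corresponds to a pair of partial flags, which have an intersection graph with edge set $[n]$. If the cone meets $\Pi$, this graph is a forest, because $w$ is generic. The map $(x,y)\mapsto x+y|_{[n]}$ is then surjective on the linear span of the cone.

Thus $\Pi$ meets only cones of dimensions $n$ and $n+1$. It meets each cone of dimension $n$ in at most one point. From that point it continues along a segment or ray into each adjacent maximal cone, and by the diamond property there are exactly two of these. So $\Pi$ is a finite union of disjoint polygons and polygonal lines, and property 2 holds along each of them.

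**Step 2: The rays of $\Pi$.** Let $(u,v)\neq0$ be the direction of a ray. Then $(0,u)\in\Sigma_T$, $v\in\Sigma_{\widehat T}$, and $v_i=-u_i$ for $i\in[n]$. Put $m=\max_i u_i\ge0$.

Suppose first that $v_f>-m$. If $m>0$, the set where $v$ is smallest is the nonempty proper flat $\{i:u_i=m\}$ of $T$. We obtain a vector of $P$ that agrees with $T$ on this flat and vanishes on the rest of $[n]\cup f$. It is a vector of $M$, contradicting Lemma 3.3. Hence $u=0$ and $v_f>0$.

Along such a ray, $\lambda\to-\infty$ and $(x,y|_{[n]})$ is constant. Eventually $y_f$ is the unique largest coordinate of $y$. The flags of $\widehat T$ beginning with $\{f\}$ correspond to the flags of $T^*$, so $(x,y|_{[n]})$ solves (1). Conversely, a solution of (1) gives such a ray. By Theorem 1.2, exactly one end of $\Pi$ is of this kind.

Suppose instead that $v_f\le-m$. Then $v_f<0$, because $(u,v)\ne0$, and so $\lambda\to+\infty$. By Theorem 2.2, there is a covector $X\le T$ of $M$ with zero set $\{i:u_i>0\}$. Extend it to a covector of $P$. There is also a vector $Y$ of $P$ whose restriction to $[n]\cup f$ conforms to $\widehat T$ and has zero set $\{i:v_i>v_f\}$. We have $X_0=Y_f=+$. If $X_i\ne0$ for some $i\in[n]$, then $v_i=0>v_f$, so $Y_i=0$. Thus $(X,Y)$ is an optimal pair.

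The component of $\Pi$ containing the unique end of the first kind is a line, and its other end must be of the second kind. This is our path, and it satisfies properties 1 and 3.

**Step 3: Monotonicity.** The points of $\Pi$ at level $\lambda$ are the solutions of
$$
x+y=(w,-\lambda)\quad\text{in }\mathbb R^{[n]\cup f},\qquad x_f=0 .
$$
Add to each intersection graph an edge $f$, joining the root to the block of the dual flag that contains $f$. Give $P$ the chirotope extending $\chi$, and give $\widehat N$ the chirotope defined by (2). The proofs of Lemmas 2.5 and 3.2 now apply with $[n]\cup f$ in place of $[n]$. So does the proof of Lemma 3.3, because the vector it produces vanishes at $f$.

The proof of Proposition 3.4 therefore shows that the number of solutions is the same whenever $(w,-\lambda)$ is generic. This excludes only finitely many $\lambda$. By Step 2, the number is $1$ for very negative $\lambda$. The path takes every value of $\lambda$, so property 4 follows. Finally, a continuous function on a line that takes all but finitely many values exactly once is weakly monotone. ∎

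**Remark 4.2.** Starting from the center, one can follow this path by exchanging one flat at a time. No maximal cone is visited twice, since it meets $\Pi$ in a convex set. The construction needs neither a realization nor a Euclidean hypothesis on the program. We do not prove a polynomial bound on the number of exchanges.
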